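# STABILITY AND GROUND STATE OF SO(10) COSMIC STRINGS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Abelian and non-Abelian strings of the transition Spin(10) → SU(5)×Z₂ are studied analytically. The non-Abelian string is proved to be the lighter of the two for all couplings, as conjectured by Ma on numerical evidence. The Abelian string is shown never to be metastable: it always has at least twenty negative modes. The stronger conjecture that the non-Abelian string is always the ground state is disproved. In an open set of couplings it is unstable, and other configurations have at least 6% less energy. Lower bounds requiring no symmetry of the fields show that, for a fixed Higgs potential, it is nevertheless optimal to leading order at both weak and strong gauge coupling.

## I. INTRODUCTION

When a Higgs field in the **126** breaks Spin(10) to SU(5)×Z₂, strings with a conserved Z₂ charge are formed [1]. Topology does not decide which gauge flux they carry, and two solutions are known [2,3]. In the notation of Ma [3], string-$\tau_{\rm all}$ is an embedded Abelian vortex whose flux commutes with SU(5). String-$\tau_1$ carries flux along one of the other twenty broken generators. Ma showed that the second string can convert passing leptons into quarks, so the mechanism of baryon number violation depends on which string is realized.

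Ma found numerically that the energies per unit length satisfy $E_1<E_{\rm all}$ for $10^{-4}<\lambda<2.5\times10^3$, where $\lambda$ is the ratio of a quartic coupling to the squared gauge coupling. She conjectured that string-$\tau_1$ is the ground state for all parameters. Later studies of scattering, zero modes and currents [4–6] rest on the numerical comparison. The ordering is not obvious, since the magnetic energy of string-$\tau_1$ has a coefficient larger by 5/2 [6]. Stability has been analyzed for electroweak strings [7] and, numerically, for many SU($N$)×U(1) and SU(2) models [8]. For the SO(10) strings we know of no proof of the ordering, no determination of stability, and no energy bound outside the two *ansätze*.

Let $E_{\min}$ be the infimum of the energy over all fields with nontrivial Z₂ charge. We establish four results.

**(A)** $E_1<E_{\rm all}$ for all couplings.

**(B)** String-$\tau_{\rm all}$ has at least twenty negative modes for all couplings.

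**(C)** In a nonempty open set of couplings, for which the SU(5) vacuum is the only absolute minimum of the potential, string-$\tau_1$ has a negative mode and $E_{\min}<0.94\,E_1$.

**(D)** For a fixed potential, $E_{\min}/E_1\to1$ both as $\lambda\to0$ and as $\lambda\to\infty$.

Section II describes the model, and Sec. III derives inequalities for vortex profiles. These give (A) in Sec. IV and (B) in Sec. V. We prove (C) in Sec. VI and (D) in Sec. VII. The group theory of the potential is collected in the Appendix.

## II. Strings and the Higgs Potential

With the rescaling of Ref. [3], the energy per unit length is, up to an overall constant,

$$E=\int d^2x\left[\lambda\,{\rm Tr}B^2+|D_i\phi|^2+V(\phi)\right].\tag{1}$$

Here $D=\partial-iA$, $B$ is the magnetic field, the trace is taken in the **10**, and $\lambda$ is Ma's $\lambda_2=v_2/e^2$. The symmetric square of the **126** is **54**+**1050**+**2772**+**4125** [9]. In terms of the orthogonal projectors $\Pi_j$ on these pieces,

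$$V=\tfrac12(1-|\phi|^2)^2+\sum_{j=54,\,1050,\,4125}\alpha_jW_j,\qquad W_j=|\Pi_j(\phi\otimes\phi)|^2 .\tag{2}$$

The Appendix shows that this is the family of potentials used in Ref. [3].

The SU(5) singlet $\phi_0$, with $|\phi_0|=1$, is a highest weight vector. By Kostant's theorem [10], $\phi\otimes\phi$ lies in the **2772** exactly when $\phi$ is a multiple of a gauge transform of $\phi_0$. If all $\alpha_j>0$, the zeros of $V$ are therefore precisely the orbit of $\phi_0$. Results (A) and (B) do not need this sign condition. They use only that the extra quartic terms vanish on multiples of the orbit.

Let $\tau^{ab}$ generate rotations in the $ab$ plane, and put

$$T_1=\tau_1=\tfrac12(\tau^{14}+\tau^{23}),\quad T_3=\tfrac12(\tau^{12}+\tau^{34}),\quad T_2=-i[T_3,T_1],$$
$$Y=\tfrac13(\tau^{56}+\tau^{78}+\tau^{9\,10}),\qquad \tau_{\rm all}=\tfrac15(2T_3+3Y).\tag{3}$$

These generate SU(2)×U(1), with ${\rm Tr}\,T_aT_b=\delta_{ab}$ and ${\rm Tr}\,Y^2=2/3$. The vector $\phi_0$ is the $T_3=1$ member of a triplet with $Y=1$ [6]. String-$\tau_{\rm all}$ minimizes (1) among the fields

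$$\phi=f(r)e^{i\theta}\phi_0,\qquad A=g(r)\,\tau_{\rm all}\,d\theta .\tag{4}$$

For string-$\tau_1$ we regard $\phi$ as a symmetric 16×16 matrix and write $P$ for the projector from **126**+**10** onto **126**. Then $\phi_0=\psi_0\psi_0^T$. Up to phases, $\psi_0$ and $2\tau_1\psi_0$ are the weight vectors $|{+}{+}{+}{+}{+}\rangle$ and $|{-}{-}{+}{+}{+}\rangle$. Both lie in one **8** of the SO(8) acting on the first eight coordinates, for which we choose a real basis. For a symmetric matrix $N$ supported on this **8**, the component in the **10** is the SO(8) singlet, so

$$|PN|^2=|N|^2-\tfrac18|{\rm tr}N|^2 .\tag{5}$$

Set $u,v=(\psi_0\pm2\tau_1\psi_0)/\sqrt2$. The SO(8) bilinear form pairs only opposite weights, so it vanishes on the span of $u$ and $v$. Hence $u,v,\bar u,\bar v$ are orthonormal, with $\tau_1=\frac12,-\frac12,-\frac12,\frac12$. Define $u_\epsilon=u\cos\epsilon+\bar u\sin\epsilon$, likewise $v_\epsilon$, and

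$$L=\left(e^{i\theta/2}u_\epsilon,\ e^{-i\theta/2}v_\epsilon\right),\qquad S=\frac12\begin{pmatrix}f_o&f_e\\ f_e&f_o\end{pmatrix},\qquad N=LSL^T,$$
$$\phi=PN,\qquad A=g\,\tau_1\,d\theta .\tag{6}$$

At $\epsilon=0$ this is Ma's *Ansatz II*, whose minimizer is string-$\tau_1$. The angle $\epsilon$ will be needed in Sec. VI.

Throughout, $t=\ln r$, a dot means $d/dt$, and $a=1-g$. At $\epsilon=0$,

$$\frac{E}{2\pi}=\int dt\left[\frac{\lambda\dot g^2}{r^2}+\frac12\left(\dot f_o^2+\dot f_e^2+a^2f_o^2\right)+r^2U\right],\tag{7}$$

where

$$U=\tfrac12(1-F)^2+\kappa(f_o^2-f_e^2)^2,\qquad F=\tfrac12(f_o^2+f_e^2),\qquad \kappa=\alpha_{4125}/12 .$$

In Ma's notation $\kappa=\lambda_3/200\lambda_2$. In both *ansätze* $g(0)=0$, the Higgs profiles are nonnegative, and all profiles tend to 1 at infinity. Both minimizers solve the full field equations [3].

The infimum $E_{\min}$ is taken over locally Lipschitz fields for which $\phi$ approaches the vacuum orbit at infinity in the nontrivial homotopy class.

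## III. Profile Functions

For real $0<n\le1$ and $c>0$, define

$${\cal E}(n,c)=\min_{f,g}\int dt\left[\frac{c\,\dot g^2}{r^2}+\dot f^2+n^2a^2f^2+\frac{r^2}{2}(1-f^2)^2\right].\tag{8}$$

Using $f_o=f_e$ as a trial configuration in (7), as in Ref. [3], we have

$$E_{\rm all}=2\pi{\cal E}(1,2\lambda/5),\qquad E_1\le2\pi{\cal E}(1/\sqrt2,\lambda).\tag{9}$$

A minimizer with $0\le f,a\le1$ exists by the direct method [11], in which the integrality of $n$ plays no role. With $p=\dot f/f$ and $\rho=n^2r^2f^2/c$, its equations are

$$\dot p+p^2=n^2a^2-r^2(1-f^2),\qquad \ddot a-2\dot a=\rho a .\tag{10}$$

Each of $f$ and $a$ is a nonnegative, nonzero solution of a linear second-order equation, so both are positive. In the variable $x=r^2$ the second equation reads $a_{xx}=\rho a/4x^2$. Thus $a$ is convex in $x$ and decreases strictly to zero, and $\dot g/r^2\to0$ at infinity. Near the origin, finite energy gives $g=O(r)$. Equations (10) then give $f\propto r^n$ to leading order, $g,\dot g=O(r^2)$, and $p=n+O(r^2)$.

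Since $\dot p\le n^2-p^2$ and $p(-\infty)=n$, we have $p\le n\le1$. Therefore $\rho/4x^2\propto f^2/r^2$ is nonincreasing. The function $y=-a_x/a>0$ obeys $y_x=y^2-\rho/4x^2$. If the right side were ever positive, $y$ would blow up at finite $x$. So $y^2\le\rho/4x^2$, $y$ is nonincreasing, and $xy\le\ln(1/a)$. Using also $\sqrt a\,\ln(1/a)\le1-a$, we obtain

$$\dot g\le a\sqrt\rho,\qquad \dot g\le2g\sqrt a .\tag{11}$$

Next, let $0<k<1$ and $p_*=n(1-kg)$. By (11) and the arithmetic-geometric mean inequality,

$$\dot p_*+p_*^2-n^2a^2=-nk\dot g+n^2(1-k)g\,[1-k+(1+k)a]\ \ge\ 2ng\sqrt a\left[n(1-k)\sqrt{1-k^2}-k\right].$$

If the last bracket is nonnegative, $p-p_*$ decreases wherever it is positive. It vanishes at $t=-\infty$, so

$$p\le n(1-kg)\qquad\text{whenever}\quad k^2\le n^2(1-k)^2(1-k^2).\tag{12}$$

Finally, take $n=1$. We need the known fact [12] that

$$p\le a\ \text{ if } c\ge\tfrac12,\qquad p\ge a\ \text{ if } c\le\tfrac12 .\tag{13}$$

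To see it, put $X_1=\dot f-af$ and $X_2=\dot g/r^2-(1-f^2)$. Then

$$\dot X_1=-aX_1+r^2fX_2,\qquad \dot X_2=2fX_1+(2-1/c)af^2,$$

with $X_1(-\infty)=X_2(\infty)=0$. Suppose $c\ge\frac12$ and $X_1>0$ somewhere. At some point both $X_1$ and $\dot X_1$ are positive, and hence so is $X_2$. From there on both functions stay positive and $X_2$ increases, a contradiction. For $c\le\frac12$, apply the same argument to $-X_1$ and $-X_2$.

When $c\le\frac12$, Eqs. (11) and (13) give $d\sqrt\rho/dt=(1+p)\sqrt\rho\ge2a\sqrt\rho\ge2\dot g$. Similarly, $d(2g-\dot g)/dt=\rho a\le\dot\rho/4$. Integrating from the origin,

$$\rho\ge4g^2,\qquad \dot g\ge2g-\rho/4\qquad(n=1,\ c\le\tfrac12).\tag{14}$$

## IV. Comparison of the Energies

According to (9), we must show that lowering $n$ from 1 to $1/\sqrt2$ saves more energy than it costs to multiply $c$ by 5/2. We vary both parameters continuously.

For a minimizer of (8), let $M=\int c\,\dot g^2r^{-2}dt$ and $Q=n^2\int a^2f^2dt$. Let $\langle\cdot\rangle$ be the average with weight $a^2f^2dt$. From (10),

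$$\frac{d}{dt}\frac{c\,\dot a^2}{r^2}=\frac{2c\,\dot a^2}{r^2}+2n^2f^2a\dot a .$$

Integrating this identity, and then integrating by parts, gives $M=\langle p\rangle Q$. Integrating $d(a^{5/2}f^2)/dt$ and using (11) gives

$$\langle p\sqrt a\rangle=\tfrac54\langle\dot g/\sqrt a\rangle\le\tfrac52\langle g\rangle .$$

Choose $k=0.39$. This satisfies (12) for all $n\ge1/\sqrt2$, since $k^2=0.1521$ and $\frac12(1-k)^2(1-k^2)>0.157$. Because $k\le\frac12$, we also have $(1-kg)(1-\sqrt a)\le(1-k)g$. For $0<\delta<1$ it follows that

$$\begin{aligned}\langle p\rangle&\le\left\langle n(1-kg)(1-\delta\sqrt a)+\tfrac52\delta g\right\rangle\\ &\le n(1-\delta)+\left[\delta(n+\tfrac52)-nk\right]\langle g\rangle .\end{aligned}$$

The last term vanishes for $\delta=nk/(n+\frac52)$. With this choice,

$$M\le n(1-\delta)\,Q .\tag{15}$$

Now define a curve $c(n)$ by

$$c(1)=\frac{2\lambda}5,\qquad \frac{d\ln c}{dn}=-\frac{2}{n^2(1-\delta)} .$$

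Use the minimizer at $n$ as a trial configuration at $n-h$. Its energy changes by

$$h\left[-\frac{2Q}{n}+\frac{2M}{n^2(1-\delta)}\right]+O(h^2),$$

with an error uniform along the curve. The bracket is nonpositive by (15). Summing over steps and letting $h\to0$ gives ${\cal E}(1/\sqrt2,c_*)\le{\cal E}(1,2\lambda/5)$, where $c_*=c(1/\sqrt2)$ satisfies

$$\begin{aligned}\ln\frac{c_*}{c(1)}&=2(\sqrt2-1)+0.312\,\ln\frac{0.61+2.5\sqrt2}{3.11}\\ &>0.8284+0.312\ln1.33>0.917 .\end{aligned}\tag{16}$$

Since $\ln\frac52<0.9163$, we have $c_*>\lambda$. Also, ${\cal E}$ is strictly increasing in $c$, because $M>0$. From (9) we conclude that

$$E_1<E_{\rm all}\qquad\text{for all }\lambda>0,\ \kappa\ge0,\tag{17}$$

which is (A).

## V. Instability of the Abelian String

Equation (17) leaves open whether string-$\tau_{\rm all}$ is metastable. We reduce this question to one radial function, as was done for the electroweak string [7], and then construct a negative direction explicitly. In this section $n=1$ and $c=2\lambda/5$.

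In the frame rotated by $e^{-i\theta T_3}$, the string (4) has $\phi=f\phi_0$ and $D_\theta=\partial_\theta+i[bT_3-(b-a)Y]$, where $b=1-\frac25g$. We leave $\phi$ unchanged and deform the gauge field:

$$D_\theta=\partial_\theta+i\left[b\,(T_3\cos\omega+T_1\sin\omega)-(b-a)Y\right],\qquad D_t=\partial_t+i\xi T_2 .\tag{18}$$

Here $\omega(t)$ and $\xi(t)$ have compact support. The deformation is single valued in the original frame, and it does not change the potential energy. The other terms are

$$r^4\,{\rm Tr}B^2=\tfrac25\dot g^2+b^2(\dot\omega-\xi)^2,\qquad |D_t\phi|^2=\dot f^2+\tfrac12f^2\xi^2,$$
$$|D_\theta\phi|^2=f^2\left[(a-b+b\cos\omega)^2+\tfrac12b^2\sin^2\omega\right].$$

The second-order change in energy is therefore

$$E^{(2)}=\pi\int dt\,f^2\left[\frac{5b^2}{\rho}(\dot\omega-\xi)^2+\xi^2+b(b-2a)\omega^2\right].\tag{19}$$

Put $K=1+\rho/5b^2$ and choose $\xi=\dot\omega/K$. The first two terms then combine into $\dot\omega^2/K$.

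Let $s=1-qg$ with a constant $0<q<1$, and let $\omega_0>0$ solve $\dot\omega_0=-sK\omega_0$. Take $\omega=\chi\omega_0$, with $\chi$ of compact support. One integration by parts gives

$$E^{(2)}=\pi\int dt\,(f\omega_0)^2\left[\frac{\dot\chi^2}{K}-\Delta\chi^2\right],\tag{20}$$

where

$$\begin{aligned}\Delta&=-\dot s-2ps+s^2K-b(b-2a)\\ &=q\dot g-2(p-a)s+\left[(1-q)^2-\frac9{25}\right]g^2+\frac{s^2\rho}{5b^2}.\end{aligned}\tag{21}$$

The logarithmic derivative of $f\omega_0$ is $p-sK$. This is $O(r^2)$ at the origin and negative at large $r$, so $f\omega_0$ is bounded. Take $\chi=1$ on a fixed interval and let it fall to zero slowly on both sides. The first term of (20) can then be made arbitrarily small. It is thus enough to find a $q$ for which $\Delta>0$ everywhere.

For $c\ge\frac12$ take $q=\frac25$, so that $s=b$. By (13),

$$\Delta=\tfrac25\dot g+2(a-p)b+\tfrac15\rho>0 .$$

For $c\le\frac12$ take $q=\frac59$. The value $k=\frac49$ is allowed in (12) and gives $p-a\le qg$. From (14), $\dot g\ge s\dot g\ge s(2g-\rho/4)$. The terms $\pm2qgs$ cancel, leaving

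$$\Delta\ge\frac\rho4\left[\frac{4s^2}{5b^2}-\frac{5s}{9}\right]-\frac{329}{2025}\,g^2 .$$

For $0\le g\le1$ we have $s/b\ge1-7g/27$. The bracket is therefore at least

$$\frac{11}{45}-\frac{43}{405}g+\frac{196}{3645}g^2\ \ge\ 0.244-0.107g+0.053g^2\ >\ 0.18 .$$

Since $\rho\ge4g^2$ and $329/2025<0.163$, again $\Delta>0$.

It remains to count the modes. The twenty broken generators orthogonal to $\tau_{\rm all}$ form the real irreducible representation ${\bf10}+\overline{\bf10}$ of SU(5). On them, the operation $X\mapsto-\frac52i[\tau_{\rm all},X]$ commutes with SU(5), and it sends $T_1$ to $T_2$. In the original frame, the linear part of (18) is a combination of $T_1$ and $T_2$ with position-dependent coefficients. Replacing this pair by any $X$ and its image gives an SU(5)-equivariant linear family of perturbations. The background is SU(5) invariant, so on this family $E^{(2)}$ is a multiple of ${\rm Tr}X^2$, and the multiple is negative.

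We conclude that $E^{(2)}$ is negative definite on a twenty-dimensional space for all couplings, which is (B). None of these modes is pure gauge, since gauge modes have $E^{(2)}=0$.

## VI. Configurations Lighter than String-$\tau_1$

The Appendix shows that $W_{4125}$ vanishes on $P\psi\psi^T$ for every spinor $\psi$, including those outside the orbit of $\psi_0$. When the other two couplings are small, the Higgs field can use these directions to wind along a shorter loop. We fix $\kappa>0$, take $\lambda$ large, and assume

$$0<\alpha_{54},\ \alpha_{1050}<1/\lambda .\tag{22}$$

Write $R=\sqrt\lambda$. Constants $C$ depend only on $\kappa$, and are locally uniform in it.

Set $f_o=f_e=1$ in (6), so that $N$ has rank one, and let $\Phi_\epsilon(\theta)=PN/|PN|$. We have $|N|^2=1$, $|\partial_\theta N|^2=\frac12$, and ${\rm tr}N=\sin2\epsilon\cos\theta$. Hence $|\partial_\theta\Phi_0|^2=\frac12$, whereas (5) gives

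$$\int\frac{d\theta}{2\pi}\,|\partial_\theta\Phi_{\pi/4}|^2\le\int\frac{d\theta}{2\pi}\,\frac{4-\sin^2\theta}{8-\cos^2\theta}=\frac{11}{\sqrt{56}}-1<0.47 .\tag{23}$$

Consider the configuration $\phi=\min(r,1)\,\Phi_{\epsilon(r)}$, $A=g\tau_1d\theta$. Let $\epsilon=\pi/4$ for $r\le R$, falling linearly to zero at $2R$. Let $g=0$ for $r\le2R$, rising linearly to 1 at $3R$. Outside $3R$ this is a vacuum with the winding of string-$\tau_1$.

The total potential energy is $O(1)$, by (22) and the vanishing of $W_{4125}$. So are the magnetic energy and the gradient energy outside $1<r<R$. The same construction with $\epsilon\equiv0$ lies in *Ansatz II*. Therefore

$$E_{\min}\le2\pi\left(\frac{11}{\sqrt{56}}-1\right)\ln R+C,\qquad E_1\le\pi\ln R+C .\tag{24}$$

We next bound $E_1$ from below. For some $k_1>0$ we have $U\ge2U_1$, where $U_1=k_1[(1-f_o^2)^2+(1-f_e^2)^2]$. Since $0\le a\le1$ for the minimizer,

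$$\tfrac12a^2f_o^2\ \ge\ \tfrac12-g-\tfrac12|1-f_o^2|\ \ge\ \tfrac12-g-r^2U_1-\frac1{16k_1r^2}.$$

With $M=\int\lambda\dot g^2r^{-2}dt$, the Schwarz inequality gives $g\le(r/R)\sqrt{M/2}$. Hence $\int_0^{\ln R}g\,dt\le\frac12M+\frac14$. Using these estimates in (7) on $1<r<R$, we find

$$\frac{E_1}{2\pi}\ge\frac12\ln R-C+\frac M2+\int dt\left[\tfrac12(\dot f_o^2+\dot f_e^2)+r^2U_1\right].\tag{25}$$

Equations (23)–(25) show that, for all sufficiently large $\lambda$,

$$E_{\min}<0.94\,E_1 .\tag{26}$$

We now show that string-$\tau_1$ is not even a local minimum. By (24) and (25), $M$ and the integral in (25) are bounded independently of $\lambda$. Thus $g\le Cr/R$. For $f=f_o$ or $f_e$, the Schwarz inequality also gives

$$(1-f)^2\le2\int_t^\infty|1-f|\,|\dot f|\,dt'\le C/r .$$

On the annulus $R^{1/3}<r<R^{2/3}$, therefore, $g\to0$ and $f_o,f_e\to1$ uniformly as $\lambda\to\infty$.

Keep these profiles in (6) and turn on a small $\epsilon(t)$ supported in the annulus. The columns of $L$ and $L'=\partial L/\partial\epsilon$ are orthonormal, and

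$$\partial_tL=\dot\epsilon L',\qquad D_\theta L=\tfrac i2\left[(1-g\cos2\epsilon)L+g\sin2\epsilon\,L'\right]\sigma_3,$$

where $\sigma_3={\rm diag}(1,-1)$. It follows that $|N|^2=F$, ${\rm tr}N=f_o\sin2\epsilon\cos\theta$, and

$$|\partial_tN|^2=\tfrac12(\dot f_o^2+\dot f_e^2)+2F\dot\epsilon^2,\qquad |D_\theta N|^2=\tfrac12f_o^2(1-g\cos2\epsilon)^2+\tfrac12Fg^2\sin^22\epsilon .$$

By Eq. (A.2) of the Appendix, $W_{4125}$ does not increase. The terms $W_{54}$ and $W_{1050}$ are squares of quantities that vanish at $\epsilon=0$, so they are $O(\epsilon^2)$. We apply (5), noting that ${\rm tr}\,D_\theta N=\partial_\theta\,{\rm tr}N$, and average over $\theta$. With $h=f_o\epsilon$, the result is

$$\frac{E^{(2)}}{2\pi}\le\int dt\left\{2F\dot\epsilon^2+\Big(2agf_o^2+2Fg^2+\frac{Cr^2}{\lambda}\Big)\epsilon^2+\frac14\left[r^2(1-F)h^2-\dot h^2-h^2\right]\right\}.$$

The two Higgs equations that follow from (7) combine into

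$$2r^2(1-F)=a^2-\ddot f_o/f_o-\ddot f_e/f_e .$$

For any positive $f$, integration by parts gives $-\int(\ddot f/f)h^2dt\le\int\dot h^2dt$. Hence $\int r^2(1-F)h^2dt\le\int(\frac12h^2+\dot h^2)dt$, and

$$\frac{E^{(2)}}{2\pi}\le\int dt\left[2F\dot\epsilon^2+\Big(2agf_o^2+2Fg^2+\frac{Cr^2}{\lambda}-\frac{f_o^2}{8}\Big)\epsilon^2\right].\tag{27}$$

As $\lambda\to\infty$, the two coefficients tend uniformly to $2$ and $-\frac18$, while the available interval of $t$ has length $\frac13\ln R\to\infty$. A half-period of a sine on this interval then makes (27) negative. Together with (26), this proves (C).

## VII. Lower Bounds for Arbitrary Fields

In Sec. VI, two couplings in $V$ were scaled with the gauge coupling. We now hold $V$ fixed. We assume only that it is nonnegative, grows at infinity, and vanishes exactly on the orbit of $\phi_0$.

We use the growing-disc method of Sandier and Jerrard [13], which has been applied to ungauged models with general vacuum manifolds [14]. The core is located by an eigenvalue gap, as in the theory of nematics [15].

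Write $\phi=\sum_j\sigma_j\psi_j\psi_j^T$, with orthonormal spinors $\psi_j$ and singular values $\sigma_1\ge\sigma_2\ge\dots\ge0$. Let $\Gamma=\sigma_1-\sigma_2$. The real quadratic form ${\rm Re}(\psi^\dagger\phi\bar\psi)$ has eigenvectors $\psi_j$ and $i\psi_j$, with eigenvalues $\pm\sigma_j$. Where $\Gamma>0$, the spinor $\psi_1$ is thus defined up to sign. In the vacuum $\Gamma=1$, and the Z₂ charge is the sign acquired by $\psi_1$ around a large circle.

Under a variation with entries $\delta\phi_{jk}$ in this basis, $\delta\psi_1$ has component ${\rm Re}\,\delta\phi_{1j}/(\sigma_1-\sigma_j)$ along $\psi_j$ for $j>1$, and component ${\rm Im}\,\delta\phi_{1j}/(\sigma_1+\sigma_j)$ along $i\psi_j$. Also $\delta\sigma_1={\rm Re}\,\delta\phi_{11}$, and $|\delta\sigma_2|$ is bounded by the norm of the block $j,k\ge2$. Adding these contributions gives, almost everywhere,

$$|D\phi|^2\ge\tfrac12|\nabla\Gamma|^2+2\Gamma^2|D\psi_1|^2 ,\tag{28}$$

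where the last term is omitted if $\Gamma=0$.

Fix a small $\eta>0$ and a level $0<\gamma<1-\eta$. Let $\ell$ be the infimum of the total radius of discs covering the compact set $Z=\{\Gamma\le\gamma\}$. We derive one bound that is useful when $\ell$ is small and another that is useful when it is large.

For the first, take $r_1>r_0>\ell$ and cover $Z$ by finitely many discs of total radius $r_0$. Replace any two discs that meet by one that contains both and has the sum of their radii. Dilate all discs about their centers at a common logarithmic rate, merging when necessary, until the total radius is $r_1$. At every stage $\psi_1$ changes sign around at least one boundary circle.

By the non-Abelian Stokes formula, the holonomy around that circle moves a unit spinor through an angle of at most $\int\|B\|\,d^2x$, taken over the disc. The operator norm in the **16** obeys $\|B\|^2\le{\rm Tr}B^2$. Therefore

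$$\oint|D\psi_1|\ge\pi-r_1\sqrt{\pi E/\lambda}.$$

The annuli swept out are disjoint. Applying (28) and the Schwarz inequality on each such circle gives

$$E\ge\pi\gamma^2\left[1-r_1\sqrt{E/\pi\lambda}\right]_+^2\,\ln(r_1/r_0).\tag{29}$$

For the second bound, put $w=(1-\eta-\Gamma)_+$. Since $V$ has a positive minimum on $\{\Gamma\le1-\eta\}$, Eq. (28) gives $2E\ge\int(|\nabla w|^2+m^2w^2)$, with $m>0$ depending only on $V$ and $\eta$.

By Frostman's lemma [16], there is an absolute constant $c_0>0$ such that, for any $0<\mu\le c_0\ell$, the set $Z$ carries a measure $\nu$ of mass $\mu$ giving at most $r$ to every disc of radius $r$. Let $G(r)=K_0(mr)/2\pi$ be the Green function of $-\nabla^2+m^2$. Then

$$\int G(|x-y|)\,d\nu(y)\le-\int_0^\infty\min(r,\mu)\,G'(r)\,dr=\int_0^\mu G\,dr .$$

The Schwarz inequality $(\int w\,d\nu)^2\le2E\iint G\,d\nu\,d\nu$ now yields

$$E\ge\frac{(1-\eta-\gamma)^2\,\mu}{2\int_0^\mu G\,dr}\,.\tag{30}$$

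In applying these bounds we need only consider fields with $E\le2E_1$. As before, $R=\sqrt\lambda$.

For $\lambda\to\infty$ take $\gamma=1-2\eta$. The bound on $E_1$ in (24) does not use (22), so $E=O(\ln R)$. Since $\int_0^\infty G\,dr$ is finite, (30) implies $\ell=O(\ln R)$. Equation (29), with $r_0=O(\ln R)$ and $r_1=R/\ln R$, then gives

$$E\ge[1-o(1)]\,(1-2\eta)^2\,\pi\ln R .$$

For $\lambda\to0$ we first need an upper bound, which follows the construction for Abelian vortices [17]. Put $r_*=R|\ln R|$, $g=\min(r^2/r_*^2,1)$ and $f_e=1$. Let $f_o$ vanish for $r<r_*$ and rise linearly in $\ln r$ to 1 at $r=1$. The angular term in (7) vanishes, and the magnetic and potential terms are $O(|\ln R|^{-2})$. Hence $E_1\le[1+o(1)]\,\pi/|\ln R|$.

Now take $\gamma=\eta$. If $\ell<R$, then (29) with $r_0=R$ and $r_1=2R$ would keep $E$ away from zero. So $\ell\ge R$ for small $\lambda$, and (30) with $\mu=c_0R$ gives

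$$E\ge[1-o(1)]\,(1-2\eta)^2\,\pi/|\ln R| .$$

Since $\eta$ is arbitrary and $E_{\min}\le E_1$, we conclude that

$$E_{\min}\sim E_1\sim\begin{cases}\dfrac{\pi}{2}\ln\lambda, & \lambda\to\infty,\\[2mm] \dfrac{2\pi}{|\ln\lambda|}, & \lambda\to0,\end{cases}\tag{31}$$

which is (D).

## VIII. CONCLUSIONS

The two parts of Ma's conjecture have different answers. String-$\tau_1$ is lighter than string-$\tau_{\rm all}$ for all couplings, but it is not always the ground state. For a fixed potential, no configuration improves on it at leading order in either limit of the gauge coupling.

The Abelian string is always a saddle point. Its negative modes lie along the twenty generators of the non-Abelian strings, which include those that mix leptons with quarks. It therefore cannot serve as a stable background for baryon number violation in the SU(5)×Z₂ phase.

The analysis is classical and omits the Higgs fields of the later transitions. The proof of (C) needs a very large ratio of scalar to vector masses, since the limiting form of (27) is negative only on intervals of $\ln r$ longer than $4\pi$. We do not claim that instability at realistic couplings. The exact ground state in the region (22), and whether string-$\tau_1$ is the exact minimizer at couplings of order one, remain open.

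## APPENDIX

Let $\zeta$ be the highest weight vector of the **10** in ${\rm Sym}^2{\bf16}$. The products $\psi_0^4$, $\psi_0^2\zeta$ and $\zeta^2$ are nonzero highest weight vectors in ${\rm Sym}^4{\bf16}$. Their weights are $(2,2,2,2,2)$, $(2,1,1,1,1)$ and $(2,0,0,0,0)$, so they generate **2772**, **1050** and **54**. These dimensions add up to $3876=\dim{\rm Sym}^4{\bf16}$. The **4125** does not occur, and hence

$$W_{4125}(P\psi\psi^T)=0\qquad\text{for every spinor }\psi .\tag{A.1}$$

Let $L$ be any 16×2 matrix with orthonormal columns, and let $S$ be a symmetric 2×2 matrix. Under SU(2), $S\otimes S$ has a spin-2 part and a spin-0 part, the latter of squared norm $\frac43|\det S|^2$. The spin-2 space is spanned by tensor squares of rank-one matrices, so by (A.1) it contributes nothing to the **4125**. Projections do not increase norms, and therefore

$$W_{4125}(PLSL^T)\le\tfrac43|\det S|^2 .\tag{A.2}$$

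At $\epsilon=0$ in (6), $LSL^T$ lies in the triplet containing $\phi_0$. The spin-2 part then lies in the **2772**. The spin-0 part is an SO(4) singlet whose last three weights take their maximal value 2. Ordering those coordinates first, it is a highest weight vector of weight $(2,2,2,0,0)$, so it lies in the **4125**. Thus at $\epsilon=0$ we have $W_{54}=W_{1050}=0$, and (A.2) is an equality with $W_{4125}=(f_o^2-f_e^2)^2/12$.

It remains to compare (2) with Eq. (16) of Ref. [3]. The invariants of degree two in both $\phi$ and $\phi^*$ that vanish at $\phi_0$ form a three-dimensional space spanned by the $W_j$. Ma's terms $v_3,\dots,v_6$ belong to it. In terms of $\varrho_{ab,cd}=\phi_{abijk}\phi^*_{cdijk}$, the first three are

$$I_3=\varrho_{ab,cb}\,\varrho_{ad,cd},\qquad I_4=\varrho_{ab,cd}\,\varrho_{ab,cd},\qquad I_5=\varrho_{ad,cb}\,\varrho_{ab,cd}.$$

Put $z_j=(e_{2j-1}+ie_{2j})/\sqrt2$. On three unit self-dual five-forms the values are as follows, where products are wedge products and the sign in the second row is fixed by self-duality.

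| $\sqrt2\,\phi$ | $200I_3$ | $200I_4$ | $200I_5$ |
|---|---|---|---|
| $(z_1\bar z_1+z_2\bar z_2)z_3z_4z_5$ | 8 | 2 | 2 |
| $e_1\cdots e_5\pm ie_6\cdots e_{10}$ | 20 | 10 | 5 |
| $(z_1z_2z_3z_4+\bar z_1\bar z_2\bar z_3\bar z_4)z_5$ | 16 | 6 | 1 |

The determinant is $-120$, so $I_3$, $I_4$ and $I_5$ are independent. The two families of potentials therefore coincide.

## REFERENCES

[1] T. W. B. Kibble, G. Lazarides and Q. Shafi, Phys. Lett. **113B**, 237 (1982).

[2] M. Aryal and A. E. Everett, Phys. Rev. D **35**, 3105 (1987).

[3] C.-P. Ma, "SO(10) Cosmic Strings and Baryon Number Violation," hep-ph/9211206.

[4] A.-C. Davis and R. Jeannerot, hep-ph/9409302.

[5] A.-C. Davis and S. C. Davis, hep-ph/9608206.

[6] T. W. B. Kibble, G. Lozano and A. J. Yates, hep-ph/9701240.

[7] M. James, L. Perivolaropoulos and T. Vachaspati, hep-ph/9212301; F. R. Klinkhamer and P. Olesen, hep-ph/9402207; M. Goodband and M. Hindmarsh, hep-ph/9505357.

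[8] Y. Kanda and N. Maekawa, arXiv:2303.09517; Z. Bian *et al.*, arXiv:2604.06530 and arXiv:2609.27791; S. Blasi, M. Grandjean and A. Mariotti, arXiv:2605.03003.

[9] R. Slansky, Phys. Rep. **79**, 1 (1981).

[10] W. Lichtenstein, Proc. Amer. Math. Soc. **84**, 605 (1982).

[11] M. S. Berger and Y. Y. Chen, J. Funct. Anal. **82**, 259 (1989).

[12] S. Gustafson and I. M. Sigal, Commun. Math. Phys. **212**, 257 (2000).

[13] E. Sandier, J. Funct. Anal. **152**, 379 (1998); R. L. Jerrard, SIAM J. Math. Anal. **30**, 721 (1999).

[14] A. Monteil, R. Rodiac and J. Van Schaftingen, Arch. Ration. Mech. Anal. **242**, 875 (2021).

[15] G. Canevari, Arch. Ration. Mech. Anal. **223**, 591 (2017).

[16] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces* (Cambridge University Press, 1995), Theorem 8.8.

[17] A. Yung, Nucl. Phys. **B562**, 191 (1999).
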